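\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tq}{\mathbb{T}_q}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\FAIL}{\mathsf{FAIL}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\sib}{\mathsf{sib}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\clip}{clip}

\title{Truly Perfect $L_p$ Sampling in Insertion-Only Streams\\ with Near-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
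\maketitle

\begin{abstract}
A data stream over a universe of size $n$ defines a frequency vector $f$. A \emph{truly perfect} $L_p$ sampler may declare failure, but otherwise must return each index $i$ with probability exactly $f_i^p/\sum_j f_j^p$. Jayaram, Woodruff, and Zhou (PODS 2022) gave such samplers for insertion-only streams using $\tO(n^{1-1/p})$ bits for $p\ge1$ and $\tO(\sqrt n)$ bits for $p=0$. These bounds are polynomially larger than those for samplers with additive error $1/\poly(n)$, and the complexity of the case $p=0$ without a random oracle was posed as an open question.

We determine the space complexity for every fixed $p\ge0$, up to polylogarithmic factors. Our sampler uses $\polylog(n)$ bits for $p\in[0,2]$ and $n^{1-2/p}\cdot\polylog(n)$ bits for $p>2$. The bounds hold for every outcome of the random choices, and no random oracle is used. For $p=0$, the result extends to sliding windows and strict turnstile streams. Like the distributed sampler of Lin, Song, Woodruff, Xie, and Zhou, ours uses a second layer of randomness to decouple rejection from the sampled index, followed by a truncated Taylor estimator, which we adapt from their work. Our remaining error can be cancelled exactly.
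\end{abstract}

\section{Introduction}
In the \emph{insertion-only streaming model}, an algorithm reads a sequence of at most $m=\poly(n)$ items from a universe $[n]$ and keeps only a short summary. The input is described by the frequency vector $f$, where $f_i$ counts the occurrences of $i$. One of the oldest tasks in this model is to draw a random item. Reservoir sampling~\cite{Vit85} returns $i$ with probability exactly $f_i/\|f\|_1$ using $\mathcal O(\log n)$ bits.

\paragraph{Truly perfect $L_p$ sampler.}
Sampling in proportion to $f_i^p$ is a standard tool for moment estimation, heavy hitters, and duplicate detection. The first $L_p$ samplers had a small relative error in their probabilities~\cite{MW10,AKO11,JST11}. The later \emph{perfect} samplers have only an additive error of $1/\poly(n)$. They use $\polylog(n)$ bits for $p\le2$ and $\tO(n^{1-2/p})$ bits for $p>2$~\cite{JW18,WXZ25,WZ26}. Jayaram, Woodruff, and Zhou~\cite{JWZ22} asked for no error at all. Then a returned index reveals nothing beyond the target distribution, and no bias accumulates however many samples are drawn. We use the convention $0^0=0$.

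\begin{definition}[Truly perfect $L_p$ sampler, \cite{JWZ22}]
A truly perfect $L_p$ sampler with failure probability $\delta$ outputs $\mathbf{i}\in[n]\cup\{\FAIL\}$ such that, for every stream with $f\neq0$, we have $\Pr[\mathbf i=\FAIL]\le\delta$ and
\[\Pr[\mathbf i=i\mid \mathbf i\ne\FAIL]=\frac{f_i^p}{\sum_{j}f_j^p}\qquad\text{for all }i\in[n].\]
\end{definition}

When arbitrary deletions are allowed, truly perfect sampling requires $\Omega(n)$ bits~\cite{JWZ22}. For insertion-only streams, the same paper achieved $\tO(n^{1-1/p})$ bits for $p\ge1$. It normalizes with a deterministic heavy-hitter algorithm, because a randomized sketch errs with positive probability and this error would pass into the output. For $p=0$ it achieved $\mathcal O(\sqrt n\log n)$ bits and left open the complexity without a random oracle. Pettie and Wang~\cite{PW25} then gave very compact exact samplers for a class of concave weights that includes $p\in[0,1]$, assuming a random oracle. To our knowledge, $\tO(\sqrt n)$ has remained the best bound for $p=2$, even with an oracle. This leads to the following question:
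\begin{quote}
Does removing the final $1/\poly(n)$ of error cost polynomial space in insertion-only streams?
\end{quote}

\subsection{Our Contributions}
We show that it does not, for any $p$.

\begin{theorem}\label{thm:main}
For every fixed $p\ge0$ and every $\delta\in(0,\frac12]$, there is a one-pass truly perfect $L_p$ sampler for insertion-only streams of length $\poly(n)$ that has failure probability $\delta$ and uses
\[n^{\max(0,\,1-2/p)}\cdot\polylog(n)\cdot\log\tfrac1\delta\]
bits of space in the worst case, including all stored randomness.
\end{theorem}

The case $p=0$ answers the question of~\cite{JWZ22}, and it holds in two more general models. In a strict turnstile stream, deletions are allowed but frequencies stay nonnegative and polynomially bounded. In a sliding window, only a prescribed number of the latest updates count.

\begin{theorem}\label{thm:zero}
There is a one-pass truly perfect $L_0$ sampler with failure probability $\delta\le\frac12$ that uses $\polylog(n)\cdot\log\frac1\delta$ bits and no random oracle, for insertion-only streams, strict turnstile streams, and sliding windows.
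\end{theorem}

A standard reduction, which we include for completeness, shows that the polynomial factor in Theorem~\ref{thm:main} is necessary. Figure~\ref{fig:results} summarizes the bounds.

\begin{theorem}\label{thm:lb}
For $p>2$, a truly perfect $L_p$ sampler for insertion-only streams with failure probability $\frac12$ requires $\Omega(n^{1-2/p})$ bits.
\end{theorem}

\begin{figure}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Range}&\textbf{Prior, no oracle}&\textbf{Prior, random oracle}&\textbf{This work, no oracle}\\\hline\hline
$p=0$&$\tO(\sqrt n)$ \cite{JWZ22}&$\mathcal O(\log n)$ \cite{JWZ22}&$\polylog(n)$\\\hline
$0<p<1$&$\tO(m^{1-p})$ \cite{JWZ22}&$\mathcal O(\log n)$ \cite{PW25}&$\polylog(n)$\\\hline
$1<p\le2$&$\tO(n^{1-1/p})$ \cite{JWZ22}&$\tO(n^{1-1/p})$ \cite{JWZ22}&$\polylog(n)$\\\hline
$p>2$&$\tO(n^{1-1/p})$ \cite{JWZ22}&$\tO(n^{1-1/p})$ \cite{JWZ22}&$\tilde\Theta(n^{1-2/p})$\\\hline
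\end{tabular}
\caption{Bits of space for truly perfect $L_p$ sampling in insertion-only streams with constant failure probability. Tildes hide $\polylog(n)$ factors.}
\label{fig:results}
\end{figure}

Our results concern space. The powers of $\log n$ are large, and the output step evaluates a sum with $2^{\polylog(n)}$ terms. By contrast, the $L_p$ samplers of~\cite{JWZ22} have constant update time, and those of~\cite{PW25} never fail.

\paragraph{Comparison with \cite{LSWXZ25}.}
Lin, Song, Woodruff, Xie, and Zhou construct perfect $L_p$ samplers for distributed monitoring. Their main obstacle is that the chance of rejecting a candidate depends on which candidate it is. They add a second random scaling, so that the law of what they measure no longer depends on how the candidate is spread over the servers. They then pass from unbiased linear estimates to a nonlinear function by a truncated Taylor series, a device that also appears in~\cite{Gan15,WXZ25}. We follow the Taylor step, and our subsampling resembles their first step. However, their sampler relies on the duplication method of~\cite{JW18} and on subroutines that succeed with high probability, so it has additive error $1/\poly(n)$. Our second layer consists of random linear equations in place of exponentials, and it gives exact identities from a short seed.

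\subsection{Technical Overview}
We explain the three obstacles to exactness and our treatment of each.

\paragraph{Cancelling a small error.}
Suppose a sampler outputs $i$ with probability $P_i\approx\kappa f_i^p$, where $\kappa$ does not depend on $i$. A second procedure can guess $i$ before the stream, count $f_i$ exactly, and try to supply the missing probability. Correction branches of this kind are known in offline sampling, where the branch may use brute force~\cite{GLMP24}. Here the guess succeeds with probability $1/n$. We therefore need an unbiased estimate of $\kappa f_i^p-P_i$ that is \emph{always} much smaller than $1/n$. A Bernoulli factory~\cite{KO94} could magnify a rare event, but it would consume an unbounded number of sketches.

We show that one kind of rare event can be handled in bounded space: a deviation of an average of independent variables whose mean is known exactly. We draw a ghost copy of each variable, as in~\cite{VC71}, attach a multiplier of mean one to the ghosts, and average over all exchanges of originals with ghosts. This turns Hoeffding's tail bound into a pointwise bound on an unbiased estimator. It remains to design a sampler whose only significant errors are of this kind.

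\paragraph{A second layer of hashing.}
As in~\cite{IW05,MW10}, we subsample the universe to a set $A$, here an affine subspace, and hope that one item $i$ dominates it. The chance that the rest of $A$ is too noisy depends on $i$. Further random equations split $A\setminus\{i\}$ into logarithmically many \emph{siblings}. Each sibling is distributed as a random cell that avoids $i$, so its law can be sampled before $i$ is known. We reveal the hash matrix one bit at a time, and reweight each bit in favor of the value that produces fewer noisy siblings. The total weight has mean exactly one for every $i$. After a calibration test that does not involve $i$, the weight is bounded, and it is negligible whenever $A\setminus\{i\}$ is noisy, unless an empirical average deviates. This already solves the case $p=0$.

\paragraph{Unbiased estimates with bounded error.}
For $p>0$ we must also estimate $f_i$. A linear sketch with a short seed is unbiased but has outliers, and discarding the outliers causes bias. We use a sketch that is a polynomial in $\log n$ roots of unity, and multiply it by a complex weight that is orthogonal to every nonconstant monomial. This preserves the mean. In each variable, the modulus of the weight can be bounded by a prescribed penalty divided by the \emph{geometric mean} of that penalty, up to a factor close to one. Thus outliers can be suppressed at little cost. This is a finite analogue of the outer functions in Szeg\H{o}'s extremal theorem~\cite{Gar81} and of the analytic cutoffs used by Bourgain~\cite{Bou84}. The resulting estimates are the inputs to the truncated Taylor estimator.

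\paragraph{Core insight.}
Correctness never assumes that a sketch is accurate. The sampler compares measurements that have the same expectation on every input. If its sketches are noisy, this lowers the common factor $\kappa$, which does not affect the conditional distribution. The usual variance bounds are needed only to show that $\kappa$ is not too small.

\subsection{Preliminaries}
We pad the universe so that $n=2^d\ge2$ and identify it with $\F_2^d$. The $k$-th bit of an item $j$ is $j_k$. We assume $m\ge n$, and write $f^{(t)}$ for the frequency vector after $t$ updates. The case $f=0$ is detected deterministically in all our models. Set
\[\beta=n^{\max(0,1-2/p)},\qquad D=\text{the least power of two that is at least }C_p\log_2m,\qquad R=D^{20},\]
where $\beta=1$ for $p=0$. The constant $C_p$ is large enough that each of the finitely many quantities of size $(mD)^{\mathcal O_p(1)}$ below is at most $2^{D/100}$. In particular, $d\le D/100$, and $D$ exceeds any required constant.

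Space is the number of bits retained between updates, including seeds. As in~\cite{JWZ22}, whose acceptance probabilities can be irrational for non-integer $p$, the output step may toss a coin whose bias is a real function of the memory. We return to this point at the end of Section~\ref{sec:together}. The following fact is immediate by conditioning on which sampler succeeds first.

\begin{fact}\label{fact:repeat}
Suppose that each of several independent samplers, conditioned on not failing, has the same output distribution. Then the first output other than $\FAIL$, if there is one, also has this distribution.
\end{fact}

\section{Framework for Truly Perfect Sampling}
This section contains the tools shared by all values of $p$. Section~\ref{sec:rare} shows how to cancel the error of a sampler, and Section~\ref{sec:subsample} introduces the second layer of hashing.

\subsection{Removing Rare Events}\label{sec:rare}
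We first specify the rare events that we can handle.

\begin{definition}[Block experiment]
A block experiment draws a \emph{context} and, independently of it, $R$ i.i.d.\ \emph{block seeds}. For each block, the same deterministic streaming routine is run with the context and that block's seed. Its final memory, including these seeds, is the \emph{record} of the block. For a function $X$ of one record, $\overline X$ denotes its average over the blocks.

A \emph{statistic} is such a function with $|X|\le D^2$ and $\E[X\mid\text{context}]=0$ on every stream. Given a list of at most $2^D$ statistics, the records are \emph{typical} if $|\overline X|\le D^{-6}$ for every $X$ on the list.
\end{definition}

The next lemma says that, for the purpose of bounding an unbiased estimator, we may act as if the records were always typical.

\begin{lemma}\label{lem:rare}
Let $\Delta$ be a real function of the $R$ records with $|\Delta|\le e^{D^3}$. There is a function $\widehat\Delta$ of $2R$ records with a common context such that $\E\widehat\Delta=\E\Delta$. Moreover, on any stream for which $|\Delta|\le\gamma$ whenever the records are typical, we have $|\widehat\Delta|\le\gamma+2^{-D}$ for every choice of the seeds.
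\end{lemma}
\begin{proof}
Order the statistics and their negations. Let $\Delta_X$ equal $\Delta$ if $X$ is the first of these with $\overline X>D^{-6}$, and zero otherwise. Then $\Delta=\Delta\cdot\one{\text{typical}}+\sum_X\Delta_X$. We evaluate the first term on $R$ of the records, which contributes at most $\gamma$ in absolute value.

Fix $X$, and let $\xi=X/D^2$, $\eps=D^{-8}$, and $\lambda=\eps/4$. Since $1+x\ge e^{x-x^2}$ for $|x|\le\frac12$, any $R$ records satisfy
\begin{equation}\label{eq:mgf}
|\Delta_X|\le e^{D^3}e^{-(\lambda\eps-\lambda^2)R}\prod_{r=1}^R(1+\lambda\xi_r).
\end{equation}
Arrange the $2R$ records in pairs, and let $\xi_{r,0},\xi_{r,1}$ be the values of $\xi$ on the $r$-th pair. For $\theta\in\{0,1\}^R$, let $\Delta_X(\theta)$ be the value of $\Delta_X$ when record $\theta_r$ is taken from pair $r$. Define
\[\widehat\Delta_X=2^{-R}\sum_{\theta\in\{0,1\}^R}\Delta_X(\theta)\prod_{r=1}^R(1-\lambda\xi_{r,1-\theta_r}).\]
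Given the context, each product has mean one and is independent of $\Delta_X(\theta)$. Hence $\E\widehat\Delta_X=\E\Delta_X$. For each pair,
\[\tfrac12(1+\lambda\xi_{r,0})(1-\lambda\xi_{r,1})+\tfrac12(1+\lambda\xi_{r,1})(1-\lambda\xi_{r,0})=1-\lambda^2\xi_{r,0}\xi_{r,1}\le e^{\lambda^2}.\]
All factors are positive, so \eqref{eq:mgf} gives
\[|\widehat\Delta_X|\le e^{D^3-(\lambda\eps-2\lambda^2)R}=e^{D^3-D^4/8}.\]
The sum over at most $2^{D+1}$ choices of $X$ is at most $2^{-D}$.
\end{proof}

A uniformly small estimate of the error is enough to repair a sampler. Let $\eta=2^{-D/10}$.

\begin{lemma}\label{lem:correct}
Suppose a sampler outputs $i$ with probability $P_i$, where $P_i=0$ if $f_i=0$. Let $\kappa\ge0$ be a number that may depend on the stream but not on $i$. Suppose that, given $i$ before the stream, we can compute $f_i^p$ and, if $f_i>0$, a random variable $\widehat\Delta_i$ with
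\[\E\widehat\Delta_i=\kappa f_i^p-P_i\qquad\text{and}\qquad|\widehat\Delta_i|\le\eta\ \text{ always}.\]
Then, using the space of these two procedures, we can output each $i$ with probability exactly $\frac12(\kappa+\eta)f_i^p$, and $\FAIL$ otherwise.
\end{lemma}
\begin{proof}
With probability $\frac12$, run the given sampler. Otherwise, choose $i$ uniformly before the stream. If $f_i>0$, output $i$ with probability $n(\eta f_i^p+\widehat\Delta_i)$, and fail in all other cases. This number is nonnegative because $f_i^p\ge1$, and it is at most $2n\eta m^p\le1$. An index with $f_i>0$ is therefore returned with probability $\frac12P_i+\frac12(\eta f_i^p+\kappa f_i^p-P_i)$. No other index is returned.
\end{proof}

\subsection{Reweighted Subsampling}\label{sec:subsample}
A \emph{test} receives, before the stream, a set $S\subseteq\F_2^d$ described by linear equations and a random seed $\omega$. Using $\poly(D)$ bits, it declares $S$ either \emph{loud} (result $1$) or not (result $0$). The result depends only on the set $S$, the seed $\omega$, and the stream.

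Fix a test and a level $\ell\in[D]$. The context contains a uniform matrix $H\in\F_2^{\ell\times d}$ and a uniform vector $b\in\F_2^\ell$. They define the subsample
\[A=\{j:Hj=b\}.\]
We have $\Pr[i\in A]=2^{-\ell}$. Conditioning on $i\in A$ amounts to drawing $H$ uniformly and setting $b=Hi$, which we call \emph{planting} $i$. List the entries of $H$ row by row as $H[1],\ldots,H[N]$, where $N=\ell d\le D^2/100$.

Algorithm~\ref{alg:sub} computes a weight $W$ for an index $i\in A$ that is named only after the stream. Note that the value $c$ depends on neither $i$, $H$, nor $b$.

\begin{algorithm}[!htb]
\caption{Reweighted subsampling at level $\ell$}\label{alg:sub}
\begin{algorithmic}[1]
\Statex \textbf{Before the stream, in each block, with fresh bits of the block seed for each draw:}
\State \emph{Calibrator.} Draw $h\in[D]$, $M\in\F_2^{(\ell+h)\times d}$, and $v\in\F_2^{\ell+h}$ uniformly, and draw a test seed. Test the two cells $\{j:Mj=v'\}$ where $v'$ agrees with $v$ outside position $\ell+h$.
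\For{$k\in[N]$ and $z\in\{0,1\}$}
\State \emph{Scout $(k,z)$.} Draw $h,M,v$ and a test seed as above. Let $a$ be the row containing entry $k$.
\State Overwrite the first $k$ entries of $M$ by $H[1],\ldots,H[k-1],z$, and $v_1,\ldots,v_{a-1}$ by $b_1,\ldots,b_{a-1}$.
\State Test the four cells $\{j:Mj=v'\}$ where $v'$ agrees with $v$ outside positions $a$ and $\ell+h$.
\EndFor
\Statex \textbf{After the stream, given $i\in A$, in each block:}
\State $c\gets1$ if either calibrator cell is loud, and $c\gets0$ otherwise
\State $x_0\gets$ the result of the calibrator cell with $v'_{\ell+h}\ne(Mi)_{\ell+h}$
\State $x_{k,z}\gets$ the result of the cell of scout $(k,z)$ with $v'_a=(Mi)_a$ and $v'_{\ell+h}\ne(Mi)_{\ell+h}$
\Statex \textbf{Combine the blocks:}
\State Calibration \emph{passes} if $\overline c\le D^{-6}$
\State $\displaystyle W\gets\prod_{k=1}^N\frac{2\exp(-D^6\,\overline x_{k,H[k]})}{\exp(-D^6\,\overline x_{k,0})+\exp(-D^6\,\overline x_{k,1})}$
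\end{algorithmic}
\end{algorithm}

For a matrix $M$, define the sibling
\[\sib_i(M)=\{j:M(j-i)=(0,\ldots,0,1)^\top\}.\]
Extend $H$ to a matrix $M$ by appending $h$ uniform rows, where $h$ is uniform in $[D]$. Let $V_k$ be the probability that $\sib_i(M)$ is loud under a fresh test seed, conditioned on $H[1],\ldots,H[k]$. Let $V_{k,z}$ be the same quantity with $H[k]$ replaced by $z$. Thus
\begin{equation}\label{eq:mart}
V_{k,H[k]}=V_k\qquad\text{and}\qquad\tfrac12(V_{k,0}+V_{k,1})=V_{k-1}.
\end{equation}
Although the cells were chosen without knowledge of $i$, they measure these probabilities without bias.

\begin{lemma}\label{lem:scout}
If $i$ is planted, then $\E[x_0\mid H]=V_0$ and $\E[x_{k,z}\mid H]=V_{k,z}$.
\end{lemma}
\begin{proof}
Fix $H$ and $h$, and take $a=0$ for the calibrator. The selected cell is $\{j:M(j-i)=\psi\}$ with $\psi=v'-Mi$. The first $a$ entries of $\psi$ are zero, by planting and the choice of $v'_a$. Its last entry is one. Its other entries are uniform and independent of $M$, because the corresponding entries of $v$ are.

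Fix $\psi$, and form $M'$ by adding the last row of $M$ to every other row where $\psi$ is one. The cell is then $\sib_i(M')$. This operation is a bijection that involves only the rows after row $a$, all of which are uniform. Hence $M'$ has the same law as $M$, which is the law in the definition of $V_0$ or $V_{k,z}$.
\end{proof}

When $i$ is planted, it is known in advance, and we add an \emph{audit} to each block. The block draws a uniform $H'\in\F_2^{D\times d}$. For $h\in[D]$, let $S_h$ be the sibling of $i$ for the matrix $H$ extended by the first $h$ rows of $H'$. The block tests every $S_h$ under seeds $\omega_0,\ldots,\omega_d$. These seeds are part of the block seed and are independent of $H'$. Each has the law of a test seed, but they may depend on one another.

We call the block \emph{quiet} if $H'$ is injective and none of its audit tests is loud. If $H'$ is injective, then $S_1,\ldots,S_D$ partition $A\setminus\{i\}$, according to the first nonzero entry of $H'(j-i)$. The next lemma shows that the weight is concentrated on subsamples for which almost every block is quiet.

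\begin{lemma}\label{lem:weight}
Suppose $i$ is planted.
\begin{enumerate}
\item We have $0\le W\le2^{D^2}$, and $\E_H[W]=1$ for every choice of the block seeds.
\item There are two statistics such that, if the records are typical and calibration passes, then $W\le8$. Moreover, in this case either $W\le e^{2-D^3}$ or all but at most $R/D$ blocks are quiet.
\end{enumerate}
\end{lemma}
\begin{proof}
Each factor of $W$ lies in $[0,2]$. Fix the block seeds. Since $b=Hi$, both $\overline x_{k,0}$ and $\overline x_{k,1}$ are determined by $H[1],\ldots,H[k-1]$. The $k$-th factor therefore averages to one over $H[k]$. Averaging in the order $k=N,\ldots,1$ proves the first claim.

Let $y$ be the fraction of a block's $(d+1)D$ audit tests that are loud, so that $\E[y\mid H]=V_N$. Let $y'$ indicate that $H'$ is not injective, so that $\E y'\le2^{d-D}$. The statistics are $y'-\E y'$ and
\[X=y-x_0-\sum_{k=1}^N\Big(x_{k,H[k]}-\frac{x_{k,0}+x_{k,1}}2\Big).\]
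Here $|X|\le1+N/2\le D^2$, and $\E[X\mid H]=0$ by Lemma~\ref{lem:scout} and \eqref{eq:mart}.

Apply the AM-GM inequality to each denominator of $W$. If the records are typical and $\overline x_0\le\overline c\le D^{-6}$, we obtain
\[W\le\exp\big(-D^6(\overline y-\overline x_0-\overline X)\big)\le\exp(2-D^6\,\overline y)\le8.\]
If $\overline y>D^{-3}$, then $W\le e^{2-D^3}$. Otherwise, the fraction of blocks that are not quiet is at most
\[(d+1)D\,\overline y+\overline{y'}\le\frac{d+1}{D^2}+2^{d-D}+D^{-6}\le\frac1D.\qedhere\]
\end{proof}

\section{Warm-up: Truly Perfect \texorpdfstring{$L_0$}{L0} Sampler}
For $p=0$ no frequency has to be estimated, and the framework applies directly. We declare a set $S$ loud if it meets the support of $f$. This test needs no seed. In insertion-only and strict turnstile streams it stores $\sum_{j\in S}f_j$. In a sliding window it stores the time of the latest update in $S$. Applied to $\{i\}$, it computes $f_i^0$.

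\begin{algorithm}[!htb]
\caption{$L_0$ sampler before correction}\label{alg:zero}
\begin{algorithmic}[1]
\State Draw $\ell\in[D]$ uniformly as part of the context, and run Algorithm~\ref{alg:sub}
\State Test the sets $\{j\in A:j_k=z\}$ for all $k\in[d]$ and $z\in\{0,1\}$
\If{calibration passes and, for each $k$, exactly one value $z=i_k$ is loud}
\State Output $i$ with probability $\min(W,8)/8$ \Comment{$i$ is the only support element in $A$}
\EndIf
\State In all other cases, output $\FAIL$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $K$ indicate that calibration passes, and let $\kappa=\E[2^{-\ell}K]/8$. Let $P_i$ be the probability that Algorithm~\ref{alg:zero} outputs $i$, which is zero outside the support. For $i$ in the support, plant $i$ and define
\[\Delta=\frac{2^{-\ell}K}{8}\Big(W-\min(W,8)\cdot\one{A\cap\operatorname{supp}(f)=\{i\}}\Big).\]
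Since $K$ does not depend on $H$, the first part of Lemma~\ref{lem:weight} gives $\E\Delta=\kappa-P_i$ and $|\Delta|\le e^{D^3}$.

Suppose the records are typical and $K=1$. Then $W\le8$, and either $W\le e^{2-D^3}$ or some block is quiet. A quiet block shows that $A\setminus\{i\}$ misses the support, in which case $\Delta=0$. Thus $|\Delta|\le e^{2-D^3}$ on typical records. Lemmas~\ref{lem:rare} and~\ref{lem:correct} now give a sampler that uses $\poly(D)$ bits and outputs each support element with probability exactly $(\kappa+\eta)/2$.

It remains to bound the success probability. Let $F_0$ be the support size. With probability $1/D$, the level satisfies $2D^6F_0\le2^\ell<4D^6F_0$. An item lies in one of the two calibrator cells with probability at most $2^{-\ell}$. At this level we therefore have $\E c\le D^{-6}/2$, and Markov's inequality gives $\Pr[K=1]\ge\frac12$. Hence $\kappa F_0=\Omega(D^{-7})$. We apply Fact~\ref{fact:repeat} to $\mathcal O(D^7\log\frac1\delta)$ copies.
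\end{proof}

\section{Truly Perfect \texorpdfstring{$L_p$}{Lp} Sampler, \texorpdfstring{$p>0$}{p>0}}
We now fix $p>0$. The sampler chooses a scale $\tau$ and looks for an item of frequency about $\tau$ in a subsample. Section~\ref{sec:cand} identifies this item, Section~\ref{sec:unbiased} estimates its frequency, and Section~\ref{sec:taylor} converts the estimates into an acceptance probability. Sections~\ref{sec:trial} and~\ref{sec:together} assemble the sampler.

Let $L$ be a power of two with $1\le L\le6Dn^{1/p}m$. It serves as a guess for an upper bound on $\|f\|_p$, and it may be wrong. The scales are $\mathcal L=\{\frac12,1,2,\ldots,L\}$, so $|\mathcal L|\le D$. For $\tau\in\mathcal L$, set
\[\pi_\tau=\frac{(\tau/L)^p}{\beta D^{16}},\qquad\ell(\tau)=\Big\lfloor\log_2\frac1{\pi_\tau}\Big\rfloor\in[D],\qquad\mu=\frac{\tau}{D^2}.\]

\subsection{Identification of the Candidate}\label{sec:cand}
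Let $\Tq$ be the set of $q$-th roots of unity, where $q=D^2$. For $\sigma\in\Tq^d$, write $\sigma^j=\prod_k\sigma_k^{j_k}$, reading the bits of $j$ as integers. Define
\[Y_t(S,\sigma)=\sum_{j\in S}f_j^{(t)}\sigma^j,\]
and let $Y(S,\sigma)$ be its final value. We store this sketch exactly as $q$ integer counters. Its comparisons below can be decided exactly with $\poly(D)$ bits of precision. Indeed, after squaring and clearing denominators they concern algebraic integers of degree at most $q$ whose conjugates have size $2^{\mathcal O(D)}$. Such a number is zero or has size at least $2^{-\mathcal O(qD)}$.

The \emph{test at scale $\tau$} has a uniform seed $\sigma\in\Tq^d$. It declares $S$ loud if $\max_t|Y_t(S,\sigma)|>\tau/D^3$. We first show that a large enough guess passes calibration, using the dyadic argument of Rademacher and Menshov.

\begin{lemma}\label{lem:calib}
If $L\ge\|f\|_p$, then with probability at least $\frac12$, calibration at level $\ell(\tau)$ with the test at scale $\tau$ passes simultaneously for all $\tau\in\mathcal L$.
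\end{lemma}
\begin{proof}
Fix $S$. For a dyadic time interval $I$, let $Y_I$ be the change in the sketch during $I$. Every prefix is a disjoint union of at most $D$ such intervals, so $\max_t|Y_t|^2\le D\sum_I|Y_I|^2$. The functions $\sigma^j$ are orthonormal and the updates are nonnegative. Hence the sum of $\E|Y_I|^2$ over the intervals of one length is at most $\sum_{j\in S}f_j^2$. There are at most $D$ lengths, so Markov's inequality gives
\[\Pr[S\text{ is loud}]\le\min\Big(1,\;D^8\sum_{j\in S}\frac{f_j^2}{\tau^2}\Big)\le D^8\sum_{j\in S}\min\Big(1,\frac{f_j^2}{\tau^2}\Big).\]
Over the whole universe, the last sum is at most $\beta(L/\tau)^p$. For $p\le2$ this follows from $\min(1,x^2)\le x^p$. For $p>2$ it follows from $\|f\|_2^2\le\beta L^2$ and $\tau\le L$.

An item lies in one of the two calibrator cells with probability at most $2^{-\ell(\tau)}\le2\pi_\tau$. Thus $\E c\le2D^{-8}$ and $\Pr[\overline c>D^{-6}]\le2D^{-2}$. A union bound over $\mathcal L$ completes the proof.
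\end{proof}

Now fix $\tau$ and the subsample $A$ at level $\ell(\tau)$. Each block draws a uniform $\rho\in\Tq^d$. Let $\omega_0=\rho$, and let $\omega_k$ be $\rho$ with its $k$-th coordinate negated. These are the seeds used by the audit when an index is planted.

The block maintains $Y_t(A,\omega_k)$ for $0\le k\le d$, together with an initially empty \emph{register}. After processing an update $j\in A$ at time $t$, it writes $j$ to the register if
\begin{equation}\label{eq:decode}
j_k=\mathbf 1\big[\,|Y_t(A,\omega_0)-Y_t(A,\omega_k)|>|Y_t(A,\omega_0)+Y_t(A,\omega_k)|\,\big]\qquad\text{for all }k\in[d].
\end{equation}
The \emph{candidate} is the item held by more than half of the registers at the end, if there is one. It always belongs to $A$ and has positive frequency.

For an index $i\in A$, let $Z(\sigma)=Y(A,\sigma)/\sigma^i$. Let $s$ be the median of $\operatorname{Re}Z(\rho)$ over the blocks, rounded to the nearest multiple of $\mu$. Finally, let
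\[\bad_s(\sigma)=\one{|Z(\sigma)-s|>3\mu}.\]
The quiet blocks determine both the candidate and its approximate frequency.

\begin{lemma}\label{lem:cand}
Suppose $i$ is planted and all but at most $R/D$ blocks are quiet. Then $|s-f_i|\le2\mu$, and $\bad_s(\rho)=0$ in every quiet block. If also $f_i\ge\tau/2$, then the candidate is $i$.
\end{lemma}
\begin{proof}
In a quiet block, $A\setminus\{i\}$ is partitioned into $D$ sets that are not loud under any $\omega_k$. Hence
\[|Y_t(A,\omega_k)-f_i^{(t)}\omega_k^i|\le D\cdot\tau/D^3=\mu\qquad\text{for all }t\text{ and }k.\]
In particular, $|Z(\rho)-f_i|\le\mu$ in these blocks, which gives the claims about $s$ and $\bad_s$.

Next, $\omega_k^i=(-1)^{i_k}\omega_0^i$. From the last occurrence of $i$ onward, one of the two moduli in \eqref{eq:decode} is at least $2f_i-2\mu$ and the other is at most $2\mu$. If $f_i\ge\tau/2>2\mu$, the indicator therefore equals $i_k$. So every quiet block writes $i$ at its last occurrence and never overwrites it.
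\end{proof}

\subsection{Unbiased Frequency Estimator}\label{sec:unbiased}
The median $s$ is accurate but may be biased. We next estimate $f_i-s$ without bias. We start with the weights for a single variable. In the following lemma, $z$ is uniform on $\Tq$.

\begin{lemma}[Geometric mean weights]\label{lem:outer}
For every $u:\Tq\to[0,1]$ there is $g:\Tq\to\mathbb C$ such that
\[\E_z[g(z)]=1,\qquad\E_z[z\,g(z)]=0,\qquad|g(z)|\le\exp\Big(-D\big(u(z)-\E u\big)+\frac1{D-1}\Big)\ \text{ for all }z.\]
\end{lemma}
\begin{proof}
Give the functions on $\Tq$ the norm $\|\psi\|=\E_z[e^{-Du(z)}|\psi(z)|]$. For complex $w$ with $|w|<1$, we have $\prod_z(1-wz)=1-w^q$ and $\sum_z(1-wz)^{-1}=q/(1-w^q)$. Multiplying them gives
\[\sum_{z}\prod_{z'\ne z}(1-wz')=q.\]
This is a polynomial identity, so it holds for all $w\in\mathbb C$. Hence for each $w$ there is $z_0$ with $\prod_{z\ne z_0}|1-wz|\ge1$. Dropping $z_0$ and applying AM-GM to the other $q-1$ terms, we get
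\[\|1-wz\|\ge\frac{q-1}q\exp\Big(-\frac{Dq}{q-1}\E u\Big)\ge\exp\Big(-D\,\E u-\frac{D+1}{q-1}\Big)=:\frac1B.\]
Thus the functional $a_0+a_1z\mapsto a_0$ has norm at most $B$ on the span of $1$ and $z$. By the Hahn--Banach theorem, it extends with the same norm to a functional $\psi\mapsto\E_z[g(z)\psi(z)]$ on all functions. Evaluating the extension on the indicator of a point gives $|g(z)|\le Be^{-Du(z)}$. Finally, $\frac{D+1}{q-1}=\frac1{D-1}$.
\end{proof}

For definiteness, we always take the solution $g$ of least Euclidean norm. We add $D$ independent uniform points of $\Tq^d$ to the context, and call them \emph{anchors}. Running Algorithm~\ref{alg:est} for each anchor yields estimates $E_1,\ldots,E_D$. The stored sketches include $Y(A,\sigma)$, by taking $k=d$ and $z=\sigma_d$.

\begin{algorithm}[!htb]
\caption{Estimator of $f_i-s$ from an anchor $\sigma$}\label{alg:est}
\begin{algorithmic}[1]
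\State In each block, maintain $Y(A,(\sigma_{<k},z,\rho_{>k}))$ for all $k\in[d]$ and $z\in\Tq$
\Statex \textbf{After the stream, given $i\in A$:}
\For{$k\in[d]$}
\State $u_k(z)\gets$ the average of $\bad_s(\sigma_{<k},z,\rho_{>k})$ over the blocks, for each $z\in\Tq$
\State $g_k\gets$ the function of Lemma~\ref{lem:outer} for $u_k$, replaced by its complex conjugate if $i_k=1$
\EndFor
\State $G\gets\prod_{k=1}^dg_k(\sigma_k)$
\State \Return $\operatorname{Re}\big(G\cdot(Z(\sigma)-s)\big)$
\end{algorithmic}
\end{algorithm}

These estimates are always unbiased, and they are small on typical records.

\begin{lemma}\label{lem:est}
Suppose $i$ is planted.
\begin{enumerate}
\item Conditioned on all randomness except the anchors, $E_1,\ldots,E_D$ are independent with mean $f_i-s$. They always satisfy $|E_a|\le e^{D^2/10}$.
\item There are at most $2^{D/2}$ statistics such that, if the records are typical and $\bad_s(\rho)=1$ in at most $R/D$ blocks, then $|E_a|\le61\mu$ for all $a\in[D]$.
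\end{enumerate}
\end{lemma}
\begin{proof}
The conditioning fixes $s$, and each estimate then depends only on its own anchor $\sigma$. The function $g_k$ depends on $\sigma$ only through $\sigma_{<k}$. Averaging over $\sigma_d,\ldots,\sigma_1$ in turn gives $\E G=1$.

For $j\ne i$, let $k$ be the last position where $j$ and $i$ differ. In $\E[G\sigma^j/\sigma^i]$, the averages over $\sigma_d,\ldots,\sigma_{k+1}$ each give one. The average over $\sigma_k$ gives $\E_z[g_k(z)z^{1-2i_k}]=0$, by the conjugation rule. Therefore $\E[G\,Z(\sigma)]=f_i$, which proves unbiasedness. Lemma~\ref{lem:outer} also gives
\begin{equation}\label{eq:G}
|G|\le\exp\Big(1-D\sum_{k=1}^d\big(u_k(\sigma_k)-\E u_k\big)\Big).
\end{equation}
Thus $|G|\le e^{1+Dd}$. Together with $|Z(\sigma)-s|\le2m+\mu$, this proves the first claim.

The ratio $s/\mu$ is an integer of absolute value at most $2mD^2+1$. For each anchor $\sigma$ and each such integer, let $s'$ be the corresponding multiple of $\mu$, and define
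\[X=\sum_{k=1}^d\Big(\E_z\,\bad_{s'}(\sigma_{<k},z,\rho_{>k})-\bad_{s'}(\sigma_{<k},\rho_k,\rho_{>k})\Big).\]
This is a statistic, because $|X|\le d$ and $\rho$ is uniform and independent of the context.

Take the statistic with $s'=s$. Let $w_k$ be the average of $\bad_s(\sigma_{\le k},\rho_{>k})$ over the blocks. Then $w_0\le1/D$, $w_k=u_k(\sigma_k)$ for $k\ge1$, and $w_d=\bad_s(\sigma)$. Since $\overline X=\sum_k(\E u_k-w_{k-1})$, typical records satisfy
\[\sum_{k=1}^d\big(u_k(\sigma_k)-\E u_k\big)=w_d-w_0-\overline X\ge\bad_s(\sigma)-\frac2D.\]
By \eqref{eq:G}, we have $|G|\le e^{3-D\,\bad_s(\sigma)}$. If $\bad_s(\sigma)=0$, the estimate has absolute value at most $3e^3\mu\le61\mu$. Otherwise its absolute value is at most $e^{3-D}(2m+\mu)\le\mu$.
\end{proof}

\subsection{Truncated Taylor Estimator}\label{sec:taylor}
We split the weight $f_i^p$ smoothly among the scales. Let $\chi(x)=x^D/(1+x^D)$ and
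\[\phi(x)=x^p\big(\chi(x)-\chi(x/2)\big)=\frac{(1-2^{-D})\,x^{p+D}}{(1+x^D)(1+(x/2)^D)}.\]
Then $0\le\phi(x)\le2^p$ for $x\ge0$, and $\phi(x)\le x^D$ for $x\in[0,1]$. The sum over scales telescopes:
\begin{equation}\label{eq:tele}
\sum_{\tau\in\mathcal L}\tau^p\phi(f_i/\tau)=f_i^p(1-\zeta_i),\qquad\text{where }\zeta_i=1-\chi(2f_i)+\chi\Big(\frac{f_i}{2L}\Big).
\end{equation}
If $1\le f_i\le L$, then $0\le\zeta_i\le2^{1-D}$.

For $s\ge\tau/4$, let $\gamma_0,\gamma_1,\ldots$ be the Taylor coefficients of $x\mapsto\phi(x/\tau)$ at $s$, so that $\gamma_0=\phi(s/\tau)$. For $s<\tau/4$, set every $\gamma_a$ to zero. Following~\cite{LSWXZ25}, we replace each power by a product of independent estimates:
\[T(\eps_1,\ldots,\eps_D)=\sum_{a=0}^D\gamma_a\,\eps_1\cdots\eps_a,\qquad\widehat T=T(E_1,\ldots,E_D),\qquad T^*=T(f_i-s,\ldots,f_i-s).\]
Since $\widehat T$ will be used as a probability, we need pointwise bounds on it.

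\begin{lemma}\label{lem:taylor}
Suppose $i$ is planted.
\begin{enumerate}
\item The mean of $\widehat T$ over the anchors is $T^*$, and we always have $|\widehat T|,|T^*|\le e^{D^3/4}$.
\item If $|\eps_a|\le61\mu$ for all $a$, then $T(\eps_1,\ldots,\eps_D)\in[0,2\gamma_0]$.
\item If $s\ge\tau/4$ and $|f_i-s|\le2\mu$, then $|T^*-\phi(f_i/\tau)|\le2^{-D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $s\ge\tau/4$. Let $w$ be complex with $|w|\le\frac1{10D}$. Then $|(1+w)^D-1|\le e^{0.1}-1<0.11$. So replacing $x>0$ by $x(1+w)$ leaves each factor in the denominator of $\phi$ with at least $0.89$ of its modulus, and it increases the modulus of the numerator by a factor of at most $e^{0.2}$. Hence $\phi(\cdot/\tau)$ is analytic, with modulus at most $2\gamma_0$, on the disc of radius $\frac{s}{10D}\ge\frac{\tau}{40D}$ about $s$. Cauchy's estimate gives
\[|\gamma_a|\le2\gamma_0(40D/\tau)^a.\]
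The first claim follows from this bound and the first part of Lemma~\ref{lem:est}.

Since $61\mu\cdot40D/\tau\le\frac14$, arguments of size at most $61\mu$ make the $a$-th term at most $2\gamma_04^{-a}$ in absolute value. The terms with $a\ge1$ then sum to at most $\frac23\gamma_0$ in absolute value, which gives the second claim. Likewise, the terms of the Taylor series with $a>D$ contribute at most $2^p4^{-D}\le2^{-D}$, which gives the third.
\end{proof}

\subsection{Sampler Construction}\label{sec:trial}
Algorithm~\ref{alg:trial} combines these components into one \emph{trial}, which uses $\poly(D)$ bits. Here $\clip(\widehat T)$ is the point of $[0,2\gamma_0]$ nearest to $\widehat T$. The acceptance probability is at most one because $\pi_\tau2^{\ell(\tau)}\le1$ and $\gamma_0\le2^p$.

\begin{algorithm}[!htb]
\caption{One trial of the $L_p$ sampler with guess $L$}\label{alg:trial}
\begin{algorithmic}[1]
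\State Draw the context: a uniform $\tau\in\mathcal L$, the pair $(H,b)$ at level $\ell(\tau)$, and the anchors
\State In each block, run a calibrator for \emph{every} $\tau'\in\mathcal L$, at level $\ell(\tau')$ with the test at scale $\tau'$
\State In each block, run the scouts for scale $\tau$, the register, and the sketches of Algorithm~\ref{alg:est}
\State $K\gets1$ if calibration passes for every $\tau'\in\mathcal L$, and $K\gets0$ otherwise
\If{there is a candidate $i$}
\State Compute $W$, $s$, and $\widehat T$ for $i$
\State Output $i$ with probability $2^{-p-4}\cdot\pi_\tau2^{\ell(\tau)}\cdot K\cdot\min(W,8)\cdot\clip(\widehat T)$
\EndIf
\State In all other cases, output $\FAIL$
\end{algorithmic}
\end{algorithm}

Let $Q_i$ be the probability that a trial outputs $i$, so that $Q_i=0$ if $f_i=0$. Define
\[\kappa_0=\Pr[K=1],\qquad c_L=\frac{2^{-p-4}}{|\mathcal L|\,\beta D^{16}L^p}.\]
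The variable $K$ depends only on the block seeds and the stream. In particular, $\kappa_0$ is the same for every index and every scale. We now estimate the error of a trial.

\begin{lemma}\label{lem:trial}
Given $i$ before the stream, we can use $\poly(D)$ bits to compute a random variable which, if $1\le f_i\le L$, has mean $c_L\kappa_0f_i^p-Q_i$ and absolute value at most $2^{-D/4}$.
\end{lemma}
\begin{proof}
Run the trial with $\tau$ uniform and $i$ planted. Add the audit and an exact counter for $f_i$ to each block. Define the actual and ideal acceptance weights
\begin{align*}
\alpha&=\one{\text{the candidate is }i}\cdot K\min(W,8)\clip(\widehat T),\\
\alpha^*&=KW\big(\phi(f_i/\tau)+\widehat T-T^*\big).
\end{align*}
Since $\Pr[i\in A\mid\tau]=2^{-\ell(\tau)}$ in the original trial, we have $Q_i=2^{-p-4}\E[\pi_\tau\alpha]$. Average $\alpha^*$ first over the anchors using Lemma~\ref{lem:taylor}, then over $H$ using Lemma~\ref{lem:weight}, and then over the block seeds. This gives $\E[\alpha^*\mid\tau]=\kappa_0\phi(f_i/\tau)$. By \eqref{eq:tele}, the variable
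\[\Delta=2^{-p-4}\pi_\tau(\alpha^*-\alpha)+c_LKf_i^p\zeta_i\]
has mean exactly $c_L\kappa_0f_i^p-Q_i$. It is a function of the records, and $|\Delta|\le e^{D^3}$.

Suppose the records are typical for the statistics of Lemmas~\ref{lem:weight} and~\ref{lem:est}. We claim that $|\Delta|\le2^{-D/3}$. The second term of $\Delta$ is at most $m^p2^{1-D}$, so it suffices to show $|\alpha^*-\alpha|=\mathcal O((3/4)^D)$. If $K=0$, both weights vanish. If $K=1$ and $W\le e^{2-D^3}$, both have absolute value at most $e^{-D^3/2}$.

In the remaining case, Lemma~\ref{lem:weight} shows that $W\le8$ and all but at most $R/D$ blocks are quiet. Lemmas~\ref{lem:cand} and~\ref{lem:est} give $|s-f_i|\le2\mu$ and $|E_a|\le61\mu$ for all $a$. By Lemma~\ref{lem:taylor}, both $\widehat T$ and $T^*$ lie in $[0,2\gamma_0]$. We distinguish two possibilities.
\begin{itemize}
\item If $f_i\ge\tau/2$, then the candidate is $i$ and $s\ge\tau/4$. Hence $\alpha=W\widehat T$, and $|\alpha^*-\alpha|=W\,|\phi(f_i/\tau)-T^*|\le8\cdot2^{-D}$.
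\item If $f_i<\tau/2$, then $s\le3\tau/4$. Both $\phi(f_i/\tau)$ and $\gamma_0$ are at most $(3/4)^D$, so $|\alpha^*|+\alpha=\mathcal O((3/4)^D)$.
\end{itemize}
This proves the claim. Lemma~\ref{lem:rare} now gives an unbiased estimator of absolute value at most $2^{-D/3}+2^{-D}\le2^{-D/4}$.
\end{proof}

Lemma~\ref{lem:trial} does not cover indices with $f_i>L$. We handle them with a separate check in the style of CountSketch~\cite{CCF02}. Its analysis averages along a curve, as in the local decoding of low-degree polynomials~\cite{BF90}.

\begin{lemma}\label{lem:check}
There is a check using $\beta\cdot\poly(D)$ bits whose acceptance probability $\kappa_1$ has the following properties.
\begin{enumerate}
\item If $L\ge3D\|f\|_p$, then $\kappa_1\ge\frac12$.
\item Given $i$ before the stream, we can use $\beta\cdot\poly(D)$ bits to compute an unbiased estimate of $\kappa_1$ that has absolute value at most $2^{-D}$ whenever $f_i>L$.
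\end{enumerate}
\end{lemma}
\begin{proof}
Each of $R$ blocks hashes the universe into buckets by a uniform linear map with $\lceil\log_2\beta\rceil$ rows. It draws a uniform $\rho\in\Tq^d$ and stores $Y(S,\rho)$ for each bucket $S$. Let $a_j(\rho)$ indicate that the sketch of the bucket containing $j$ has modulus greater than $L$. The check accepts if $\overline{a_j(\rho)}\le\frac1{2q}$ for all $j$.

The sketch of the bucket containing $j$ has second moment at most $f_j^2+\|f\|_2^2/\beta\le2\|f\|_p^2$. If $L\ge3D\|f\|_p$, then $\E a_j(\rho)\le\frac1{4q}$. The first claim follows from Hoeffding's inequality and a union bound over $j$.

For the second claim, let $S$ be the bucket containing $i$. For $z\in\Tq$, let $\rho(z)$ have coordinates $\rho_kz^{1-2i_k}$, and let each block also store every $Y(S,\rho(z))$. Writing $\operatorname{dist}$ for Hamming distance, which is less than $q$, we have
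\[\E_z\frac{Y(S,\rho(z))}{\rho(z)^i}=\sum_{j\in S}f_j\,\frac{\rho^j}{\rho^i}\,\E_z\big[z^{\operatorname{dist}(i,j)}\big]=f_i.\]
So if $f_i>L$, every block has $\E_z\,a_i(\rho(z))\ge1/q$. Each $\rho(z)$ is uniform, so $X=\E_z\,a_i(\rho(z))-a_i(\rho)$ is a statistic. Acceptance forces $\overline X\ge\frac1{2q}>D^{-6}$. Thus the indicator of acceptance vanishes on typical records, and Lemma~\ref{lem:rare} applies with $\gamma=0$.
\end{proof}

\subsection{Putting it All Together}\label{sec:together}
We run about $\beta$ trials under a single check and correct their combined output.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $p=0$ is Theorem~\ref{thm:zero}, so let $p>0$. Fix a guess $L$. Independently run the check of Lemma~\ref{lem:check} and $J=\lceil\beta\rceil$ trials. If the check accepts and some trial succeeds, return the output of the first successful trial. Otherwise fail. With $Q=\sum_iQ_i$, this sampler outputs $i$ with probability
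\[P_i=\kappa_1\kappa_2Q_i,\qquad\text{where }\kappa_2=\sum_{a=0}^{J-1}(1-Q)^a.\]

\emph{Correctness.} Set $\kappa=\kappa_1\kappa_2c_L\kappa_0$, which does not depend on $i$. Then
\[\kappa f_i^p-P_i=\kappa_1\cdot\kappa_2\cdot(c_L\kappa_0f_i^p-Q_i).\]
Given $i$ in advance, we multiply independent unbiased estimates of these three factors. For $\kappa_2$, we run $J$ fresh trials and take the position of the first success, or $J$ if there is none. For the other two factors, we prepare both options below and choose between them after the stream, using the exact value of $f_i$.
\begin{itemize}
\item If $1\le f_i\le L$, we estimate $\kappa_1$ by the outcome of a fresh check, and the last factor by Lemma~\ref{lem:trial}. The product has absolute value at most $J2^{-D/4}\le\eta$.
\item If $f_i>L$, we estimate $\kappa_1$ by Lemma~\ref{lem:check}. We estimate the last factor by $c_LKf_i^p-\one{\text{the output is }i}$ from a fresh trial. The product has absolute value at most $2^{-D}Jm^p\le\eta$.
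\end{itemize}
By Lemma~\ref{lem:correct}, we obtain a sampler that outputs each $i$ with probability exactly $\frac12(\kappa+\eta)f_i^p$. This holds for every guess $L$, and the space is $\beta\cdot\poly(D)$ bits.

\emph{Success probability.} Since $1\le\|f\|_p\le n^{1/p}m$, one of the at most $D$ guesses satisfies $3D\|f\|_p\le L<6D\|f\|_p$. For this guess, Lemmas~\ref{lem:calib} and~\ref{lem:check} give $\kappa_0,\kappa_1\ge\frac12$. Lemma~\ref{lem:trial} gives
\[Q\le c_L\|f\|_p^p+n2^{-D/4}\le\frac1{2J},\]
so $\kappa_2\ge J/2$. Hence $\kappa\|f\|_p^p\ge Jc_L\|f\|_p^p/8=\Omega(D^{-17-p})$.

We run $\mathcal O(D^{17+p}\log\frac1\delta)$ independent corrected samplers for each guess and apply Fact~\ref{fact:repeat}. The total space is $\beta\cdot\poly(D)\cdot\log\frac1\delta$ bits, and $D=\mathcal O(\log n)$.
\end{proof}

\paragraph{The final coin.}
For integer $p$, the coin with real bias can be avoided if the algorithm is viewed as a non-uniform branching program. Take $\delta=\frac12$ and let $S\ge\log_2n$ be the space. We may draw all seeds at the start, uniformly from a fixed product set, after which the updates are deterministic. The output rule is a table of $n2^S$ probabilities. Exactness and the success bound, over all streams, are linear constraints on this table with $\mathcal O(S)$-bit integer coefficients.

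Our sampler shows that this polytope is nonempty. By Cramer's rule, a vertex has rational entries of $2^{\mathcal O(S)}$ bits. A coin whose bias is a ratio of two $B$-bit integers can be tossed by rejection sampling with fair bits and $\mathcal O(B)$ states. Thus fair coins and $\mathcal O(S)$ bits suffice for the output step as well.

\subsection{Lower Bound}
We use the same reduction from multi-party set disjointness as~\cite{LSWXZ25}. In this problem, $k$ players hold subsets of $[n]$. The sets are either pairwise disjoint, or they all share one element and are otherwise disjoint.

\begin{theorem}[\cite{Gro09,Jay09}]\label{thm:disj}
Distinguishing these cases with probability at least $\frac34$ requires $\Omega(n/k)$ bits of communication, even on a shared blackboard.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $k=\lceil n^{1/p}\rceil$, and suppose the sampler uses $S$ bits. The players insert their sets in turn into eight independent copies. The last player announces the samples, and two players report which of them they hold. A common element has at least a $k^p/(k^p+n)\ge\frac12$ fraction of the total weight. It is therefore found with probability at least $1-(3/4)^8>\frac34$, whereas disjoint sets never produce a false report. The communication is $\mathcal O(kS+\log n)$, so Theorem~\ref{thm:disj} gives $S=\Omega(n/k^2)=\Omega(n^{1-2/p})$.
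\end{proof}

\begin{thebibliography}{LSWXZ25}
\small
\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer, and K. Onak. Streaming algorithms via precision sampling. \emph{FOCS}, 2011.
\bibitem[BF90]{BF90} D. Beaver and J. Feigenbaum. Hiding instances in multioracle queries. \emph{STACS}, 1990.
\bibitem[Bou84]{Bou84} J. Bourgain. New Banach space properties of the disc algebra and $H^\infty$. \emph{Acta Math.}, 152, 1984.
\bibitem[CCF02]{CCF02} M. Charikar, K. Chen, and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem[Gan15]{Gan15} S. Ganguly. Taylor polynomial estimator for estimating frequency moments. \emph{ICALP}, 2015.
\bibitem[Gar81]{Gar81} J. B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.
\bibitem[GLMP24]{GLMP24} A. G\"obel, J. Liu, P. Manurangsi, and M. Pappik. Perfect sampling from rapid mixing. Preprint, 2024.
\bibitem[Gro09]{Gro09} A. Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. \emph{STACS}, 2009.
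\bibitem[IW05]{IW05} P. Indyk and D. P. Woodruff. Optimal approximations of the frequency moments of data streams. \emph{STOC}, 2005.
\bibitem[Jay09]{Jay09} T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. \emph{APPROX-RANDOM}, 2009.
\bibitem[JST11]{JST11} H. Jowhari, M. Sa\u{g}lam, and G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. \emph{PODS}, 2011.
\bibitem[JW18]{JW18} R. Jayaram and D. P. Woodruff. Perfect $L_p$ sampling in a data stream. \emph{FOCS}, 2018.
\bibitem[JWZ22]{JWZ22} R. Jayaram, D. P. Woodruff, and S. Zhou. Truly perfect samplers for data streams and sliding windows. \emph{PODS}, 2022. arXiv:2108.12017.
\bibitem[KO94]{KO94} M. S. Keane and G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4(2), 1994.
\bibitem[LSWXZ25]{LSWXZ25} H. Lin, Z. Song, D. P. Woodruff, S. Xie, and S. Zhou. $L_p$ sampling in distributed data streams with applications to adversarial robustness. arXiv:2510.22816, 2025.
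\bibitem[MW10]{MW10} M. Monemizadeh and D. P. Woodruff. 1-pass relative-error $L_p$-sampling with applications. \emph{SODA}, 2010.
\bibitem[PW25]{PW25} S. Pettie and D. Wang. Universal perfect samplers for incremental streams. \emph{SODA}, 2025. arXiv:2407.04931.
\bibitem[VC71]{VC71} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.
\bibitem[Vit85]{Vit85} J. S. Vitter. Random sampling with a reservoir. \emph{ACM Trans. Math. Softw.}, 11(1), 1985.
\bibitem[WXZ25]{WXZ25} D. P. Woodruff, S. Xie, and S. Zhou. Perfect sampling in turnstile streams beyond small moments. \emph{PODS}, 2025. arXiv:2504.07237.
\bibitem[WZ26]{WZ26} D. P. Woodruff and S. Zhou. Fast perfect $L_2$ sampling. arXiv:2610.38860, 2026.
\end{thebibliography}

\end{document}
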